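\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{An explicit calibration for the cones over FKM isoparametric hypersurfaces in $\mathbb{S}^n\times\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cui \cite{C25} used Lawlor's curvature criterion to prove that the codimension-two cones over the minimal FKM isoparametric hypersurfaces in $\mathbb{S}^n\times\mathbb{S}^n$ are area-minimizing for $n+1\geq 12$. We give a short, self-contained proof by one explicit calibration. It consists of a divergence formula, the cubic Taylor bound for $e^t$, and Stokes' theorem. The same argument gives minimizing cones in $\mathbb{R}^{16}$ and $\mathbb{R}^{20}$ which are outside the range of \cite{C25}.
\end{abstract}

\tableofcontents

\section{Introduction}

Area-minimizing cones are the models for interior singularities in Plateau's problem. A cone over a closed oriented submanifold $L$ of the unit sphere, its \textit{link}, is \textit{area-minimizing} if its part in the unit ball has least mass among the compactly supported integral currents with boundary $L$. The classical examples are the Simons cones $\{|x|=|y|\}\subset\mathbb{R}^{n+1}\times\mathbb{R}^{n+1}$, $n\geq3$ \cite{BDGG69}. Cui \cite{C25} found infinitely many area-minimizing cones of codimension two inside them. The purpose of this paper is to give an elementary proof of that result.

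\subsection{The FKM isoparametric hypersurfaces in $\mathbb{S}^n\times\mathbb{S}^n$}

Let $A_1,\ldots,A_{m-1}$ be real matrices of order $n+1$ with
\begin{equation}\label{cl}
A_i^{T}=-A_i,\qquad A_iA_j+A_jA_i=-2\delta_{ij}I .
\end{equation}
They exist exactly when $n+1=k\delta(m)$ for a positive integer $k$, where $\delta(m)=1,2,4,4,8,8,8,8$ for $m=1,\ldots,8$ and $\delta(m+8)=16\delta(m)$ (cf. \cite{FKM81}). Put $A_0=I$ and
$$
F(x,y)=\sum_{i=0}^{m-1}\langle A_ix,y\rangle^2 .
$$
On $\mathbb{S}^n\times\mathbb{S}^n$, this is an affine function of the quartic of Ferus, Karcher and M\"unzner \cite{FKM81}. A function is \textit{isoparametric} if its Laplacian and the squared length of its gradient are functions of the function itself. For a hypersurface of $\mathbb{S}^n\times\mathbb{S}^n$ with unit normal $(\nu_1,\nu_2)$, Urbano's product angle function \cite{Ur19} is $C=|\nu_1|^2-|\nu_2|^2$.

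\medskip\noindent
\textbf{Theorem A (\cite{C25}).} \textit{The level sets $\{F=t\}\subset\mathbb{S}^n\times\mathbb{S}^n$, $0<t<1$, are isoparametric hypersurfaces with $C\equiv0$.}

\medskip
Here $m\leq n$ is understood, since otherwise $F\equiv1$.

\subsection{The area-minimizing cones and the method}

Let $\Sigma$ be the level set with $t=\frac{m-1}{n-1}$. Its cone has dimension $2n$ and is given by
$$
\mathcal{C}(\Sigma)=\Big\{(x,y)\in\mathbb{R}^{n+1}\times\mathbb{R}^{n+1}:\ |x|=|y|,\ \ F(x,y)=\frac{m-1}{n-1}|x|^2|y|^2\Big\}.
$$

\medskip\noindent
\textbf{Theorem B (\cite{C25}).} \textit{If $n+1=k\delta(m)\geq12$, then $\mathcal{C}(\Sigma)$ is area-minimizing.}

\medskip
This includes both cases of \cite[Theorem B]{C25}, namely $k=1$, $\delta(m)\geq16$ and $k\geq2$, $k\delta(m)\geq12$.

The proof in \cite{C25}, which is the only earlier one we know, applies Lawlor's curvature criterion \cite{La91}. It finds the norms of the shape operators from the Bochner formula and a study of the slices of $\Sigma$. It then bounds the vanishing angle by Lawlor's numerically computed table and his comparison between dimensions. Finally, it determines the normal radius and compares the two angles case by case.

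We need none of these steps, nor do we need to know beforehand that $\Sigma$ is minimal. The link is a level set of three functions $u,v,w$ with mutually orthogonal gradients. Let $\chi$ be the unit volume form of their common level sets, and let $r=|(x,y)|$. The calibration is
$$
d\Big(\frac{rg}{2n}\,\chi\Big),\qquad g=\mathrm{const}\cdot\frac{v^{m-1}w^{n-m}}{r^{2n-2}},
$$
where $g=1$ on the link. Its comass is at most one if $r^2|Dg|^2\leq(n^2-1)(1-g^2)$, and the inequality $r^2|Dg|^2\leq12(n-1)(1-g^2)$ always holds. This gives the condition $n+1\geq12$.

\medskip\noindent
\textbf{Earlier work.} Calibrations built from powers of the volume of the orbits go back to Lawson \cite{La72}; see also \cite{Z16}, and Cheng \cite{Ch88} for homogeneous cones of codimension two. Our form follows this pattern. Wang \cite{W94} replaced orbits by the fibers of an isoparametric map in the case of hypercones. Cui \cite[Sects. 2.2 and 5]{C25} observed that $(F,|x|^2-|y|^2,r^2)$ is such a map, that its gradients do not span an integrable distribution, and that a reduction method would be desirable here. Up to a constant factor, $u^2,v^2,w^2$ are orthogonal quartic blocks in the sense of \cite{C26}, where such blocks are used for hypercones. Our divergence formula is an instance of Rummler's formula \cite{Ru79} for the volume form of a foliation. The new observation is that non-integrability contributes a single term, of size $g/n$, which can be absorbed in the comass estimate. None of these works is used in the proofs.

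\medskip\noindent
\textbf{Organization of the paper.} Sect. 2 proves Theorem A and introduces $u,v,w$. Sect. 3 constructs the calibration and proves Theorem B. Sect. 4, which is not needed for either theorem, treats two cases with $n+1<12$.

\medskip\noindent
\textbf{Notations.} $D$ is the Euclidean gradient or derivative and $\Delta$ is the Euclidean Laplacian. A subscript $x$ or $y$ restricts them to one factor. The gradient and Laplacian of $\mathbb{S}^n\times\mathbb{S}^n$ are $\bar\nabla$ and $\bar\Delta$. We write $Z=(x,y)$, $r=|Z|$, $E=Z/r$ and $\rho=r^2/2$. Forms and multivectors are identified by the metric, and $\iota_X$ is contraction with $X$. The \textit{comass} $\|\omega\|$ is the maximum of $\omega$ on unit simple multivectors. It is preserved by the Hodge star $*$ and is at most the Euclidean norm $|\omega|$.

\section{Isoparametric functions associated with $F$}

\subsection{The proof of Theorem A}

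By \eqref{cl}, the vectors $A_0x,\ldots,A_{m-1}x$ are orthogonal and have length $|x|$. So for fixed $x\neq0$ we have $F(x,y)=|x|^2|\pi y|^2$, where $\pi$ is an orthogonal projection of rank $m$. Hence
\begin{equation}\label{basic}
0\leq F\leq|x|^2|y|^2,\qquad |D_yF|^2=4|x|^2F,\qquad \Delta_yF=2m|x|^2 .
\end{equation}
The same holds with $x$ and $y$ exchanged, because $F(x,y)=F(y,x)$.

\medskip\noindent
\textbf{Proof of Theorem A:} As $F$ is quadratic in each variable, \eqref{basic} shows that along either factor of $\mathbb{S}^n\times\mathbb{S}^n$ its gradient has squared length $4F-4F^2$ and its Laplacian is $2m-2(n+1)F$. Thus $|\bar\nabla F|^2=8F(1-F)$, $\bar\Delta F=4m-4(n+1)F$, and $C\equiv0$. $\Box$

\subsection{Three functions with orthogonal gradients}

On the open set $\Omega=\{0<F<|x|^2|y|^2\}\subset\mathbb{R}^{2n+2}$ define
$$
u=\tfrac12(|x|^2-|y|^2),\qquad v=\sqrt F,\qquad w=\sqrt{|x|^2|y|^2-F},
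$$
so that $u^2+v^2+w^2=\rho^2$. Their gradients are
$$
U=(x,-y),\qquad V=(D_xv,D_yv),\qquad W=\frac{\rho Z-uU-vV}{w}.
$$
We also put
$$
J=(-D_xv,D_yv),\qquad T=\frac{\rho J+vU-uV}{rw}.
$$

\medskip\noindent
\textbf{Lemma 2.1.} \textit{The fields $U/r,\,V/r,\,W/r,\,T$ are orthonormal, and
$$
\dv U=0,\qquad \dv V=\frac{2(m-1)\rho}{v},\qquad [Z,U]=[Z,V]=0,\qquad [U,V]=2J .
$$}

\noindent
\textbf{Proof:} By \eqref{basic}, $|D_xv|=|y|$ and $|D_yv|=|x|$. The function $v$ is homogeneous of degree one in each of $x$ and $y$, so $\langle D_xv,x\rangle=\langle D_yv,y\rangle=v$. Therefore $Z,U,V,J$ all have squared length $2\rho$, and
\begin{equation}\label{gram}
\begin{gathered}
\langle U,V\rangle=\langle Z,J\rangle=0,\\
\langle Z,U\rangle=\langle J,V\rangle=2u,\qquad \langle Z,V\rangle=-\langle J,U\rangle=2v .
\end{gathered}
\end{equation}
It follows that $\rho Z-uU-vV$ and $\rho J+vU-uV$ are orthogonal to $U$, to $V$ and to each other. Both have squared length $2\rho(\rho^2-u^2-v^2)=r^2w^2$. This proves the first assertion.

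Clearly $\dv U=0$, and \eqref{basic} gives $2v\Delta v+2r^2=\Delta F=2mr^2$, which determines $\dv V=\Delta v$. The fields $U,V$ are homogeneous of degree one, so they commute with $Z$. Finally, $D_xv$ and $D_yv$ have bidegrees $(0,1)$ and $(1,0)$ in $(x,y)$. Euler's identity gives $D_UV=J$, while $D_VU=-J$. $\Box$

\section{Calibrating the subcones of Simons cones}

In Sects. 3.1 and 3.2 we assume that the integers $p=m-1$ and $q=n-m$ are positive. Note that $p+q=n-1$. On $\Omega$ we set
$$
a=\frac{(n-1)v^2}{p\rho^2},\qquad b=\frac{(n-1)w^2}{q\rho^2},\qquad g=a^{p/2}b^{q/2},
$$
and define the $3$-vector fields
$$
\tau=\frac{U\wedge V\wedge W}{r^3},\qquad \Xi=\frac{rg}{2n}\,\tau .
$$
The link $L=\frac1{\sqrt2}\Sigma$ is the set where $u=0$ and $a=b=r=1$, so it is a level set of $(u,v,w)$. It is connected, being a bundle over $\mathbb{S}^n$ with fiber $\mathbb{S}^p\times\mathbb{S}^q$. By Lemma 2.1, $\chi=*\tau$ restricts to a unit volume form of $L$, and we orient $L$ by it.

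\subsection{The divergence formula}

For a $3$-vector field $\Phi$, let $\dv\Phi=\sum_j\iota_{\mathbf e_j}\partial_j\Phi$, where $\{\mathbf e_j\}$ is the standard basis. Then $d(*\Phi)=\pm*\dv\Phi$, and the product rule gives
\begin{equation}\label{rules}
\begin{aligned}
\dv(\varphi\Phi)&=\varphi\dv\Phi+\iota_{D\varphi}\Phi,\\
\dv(X_1\wedge X_2\wedge X_3)&=\sum_{\rm cyclic}\big((\dv X_1)\,X_2\wedge X_3+[X_1,X_2]\wedge X_3\big).
\end{aligned}
\end{equation}

\medskip\noindent
\textbf{Lemma 3.1.} \textit{At each point of $\Omega$ there are vectors $N_1,N_2$ such that $E,N_1,N_2,T$ are orthonormal and
\begin{equation}\label{div}
\dv\Xi=g\,N_1\wedge N_2+\Big(hN_2+\frac gn\,T\Big)\wedge E,\qquad h=\frac{r|Dg|}{n}.
\end{equation}}

\noindent
\textbf{Proof:} Let $\Theta=U\wedge V\wedge Z=2rw\,\tau$. By \eqref{rules} and Lemma 2.1,
$$
\dv\Theta=(2n+2)\,U\wedge V+\frac{2p\rho}{v}\,Z\wedge U+2J\wedge Z .
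$$
On the other hand, \eqref{gram} and $\langle W,Z\rangle=2w$ give
$$
\begin{aligned}
\iota_{Z/\rho}\Theta&=2\,U\wedge V+\frac2\rho\,(uV-vU)\wedge Z,\\
\iota_{V/v}\Theta&=2\,U\wedge V+\frac{2\rho}{v}\,Z\wedge U,\\
\iota_{W/w}\Theta&=2\,U\wedge V .
\end{aligned}
$$
Subtract these from $\dv\Theta$ with coefficients $1$, $p$ and $q+1$. What remains is $\frac2\rho(\rho J+vU-uV)\wedge Z=4w\,T\wedge E$. Thus
$$
\dv\Theta=\iota_{D\log(\rho v^pw^{q+1})}\Theta+4w\,T\wedge E .
$$
Now $\Xi=\frac{g}{4nw}\Theta$, and $\rho v^pw^qg$ is a constant multiple of $r^{2n}g^2$. So \eqref{rules} gives
$$
\dv\Xi=\iota_{D\log(r^{2n}g^2)}\Xi+\frac gn\,T\wedge E=g\,\iota_E\tau+\frac rn\,\iota_{Dg}\tau+\frac gn\,T\wedge E .
$$
Both $E$ and $Dg$ lie in the span of $U,V,W$, and $Dg\perp E$ since $g$ is homogeneous of degree zero. Choose an orthonormal basis $E,N_1,N_2$ of this span with $Dg=|Dg|N_1$ and $\tau=E\wedge N_1\wedge N_2$. Then the last formula is \eqref{div}. $\Box$

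\subsection{The gradient estimate}

\noindent
\textbf{Lemma 3.2.} \textit{On $\Omega$ we have $r^2|Dg|^2\leq12(n-1)(1-g^2)$. In particular, $g\leq1$.}

\medskip\noindent
\textbf{Proof:} The vector $D\log g=pV/v+qW/w-(n-1)Z/\rho$ is orthogonal to $Z$. Hence $|D\log g|^2=r^2\big(p^2/v^2+q^2/w^2-(n-1)^2/\rho^2\big)$, that is,
\begin{equation}\label{Q}
r^2|Dg|^2=4(n-1)\,g^2Q,\qquad Q=\frac pa+\frac qb-(n-1).
\end{equation}
So we must show that $g^{-2}\geq1+Q/3$.

For $t\geq-1$, Taylor's formula gives $e^t\geq1+t+\frac{t^2}2+\frac{t^3}6\geq1+t+\frac{t^2}3$. With $t=s-1$ this reads
\begin{equation}\label{taylor}
\frac{e^{s-1}}{s}\geq1+\frac{(s-1)^2}{3s}\qquad(s>0).
\end{equation}
Put $\sigma=n-1-pa-qb=(n-1)u^2/\rho^2\geq0$. By \eqref{taylor}, $e^\sigma\geq1+\sigma$, and the inequality $\prod(1+t_i)\geq1+\sum t_i$ for $t_i\geq0$, we obtain
$$
\begin{aligned}
g^{-2}=e^{\sigma}\Big(\frac{e^{a-1}}{a}\Big)^p\Big(\frac{e^{b-1}}{b}\Big)^q
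&\geq1+\sigma+\frac{p(a-1)^2}{3a}+\frac{q(b-1)^2}{3b}\\
&=1+\sigma+\frac{Q-\sigma}{3}\ \geq\ 1+\frac Q3 .\qquad\Box
\end{aligned}
$$

\medskip\noindent
\textbf{Remark 3.3.} \textit{For $\sigma=0$, this is a case of the known inequality $s_1\cdots s_l\,(\sum s_i^{-1}-l+3)\leq3$ for $l$ positive numbers with sum $l$, which to our recollection is due to V. C\^{\i}rtoaje.}

\subsection{The proof of Theorem B}

\noindent
\textbf{Proof of Theorem B:} If $m=1$, the cone is the complex quadric $\sum_j(x_j+\sqrt{-1}\,y_j)^2=0$, and complex subvarieties of $\mathbb{C}^{n+1}$ are area-minimizing by Wirtinger's inequality \cite[5.4.19]{Fe69}. So let $m\geq2$, that is, $p\geq1$. We also have $q\geq1$. This is clear for $m\leq10$, and for $m\geq11$ it follows from $n+1\geq\delta(m)\geq2^{m/2-1}\geq m+2$.

Consider the $(2n-1)$-form $\eta=*\Xi$ on $\Omega$.

\medskip\noindent
\textbf{Step 1: $\|d\eta\|\leq1$.} We have $\|d\eta\|=\|\dv\Xi\|$. Every $2$-plane contains a unit vector $X\perp E$, so it is enough to show that $|\iota_X\dv\Xi|\leq1$ for such $X$. Since $12\leq n+1$, Lemma 3.2 gives
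\begin{equation}\label{key}
h^2\leq\Big(1-\frac1{n^2}\Big)(1-g^2).
\end{equation}
Let $\xi_1,\xi_2,\xi_3$ be the components of $X$ along $N_1,N_2,T$. By \eqref{key} and the Cauchy--Schwarz inequality,
$$
\Big(h\xi_2+\frac gn\xi_3\Big)^2\leq\Big(\sqrt{1-n^{-2}}\,\sqrt{1-g^2}\,|\xi_2|+n^{-1}g|\xi_3|\Big)^2\leq(1-g^2)\xi_2^2+g^2\xi_3^2 .
$$
Hence \eqref{div} yields
$$
|\iota_X\dv\Xi|^2=g^2(\xi_1^2+\xi_2^2)+\Big(h\xi_2+\frac gn\xi_3\Big)^2\leq g^2\xi_1^2+\xi_2^2+g^2\xi_3^2\leq1 .
$$

\medskip\noindent
\textbf{Step 2: comparison of masses.} A competitor may leave $\Omega$, so we cut $\eta$ off. Let $f=rg$. Since $p,q\geq1$ and $f\leq r$, extending $f$ by zero gives a continuous function on $\mathbb{R}^{2n+2}$. On $\Omega$ we have $|\eta|=f/(2n)$, and $|Df|^2=g^2+n^2h^2\leq n^2$ by \eqref{key}.

Fix a smooth function $\zeta:\mathbb{R}\to[0,1]$ with $\zeta=0$ on $(-\infty,-1]$, $\zeta(0)=1$ and $|\zeta'|\leq2$. For $\varepsilon>0$ put
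$$
\eta_\varepsilon=\zeta(\varepsilon\log f)\,\eta .
$$
This form vanishes where $f<e^{-1/\varepsilon}$, so it extends by zero to a smooth form on $\mathbb{R}^{2n+2}$. Along $L$, where $f=1$, it equals $\chi/(2n)$. By Step 1,
$$
\|d\eta_\varepsilon\|\leq\|d\eta\|+2\varepsilon\,\frac{|Df|}{f}\,|\eta|\leq1+\varepsilon
$$
on $\Omega$, and $d\eta_\varepsilon=0$ elsewhere. If $S$ is a compactly supported integral current with $\partial S=L$, its mass $\mathbf M(S)$ therefore satisfies
$$
\frac{\operatorname{vol}(L)}{2n}=\int_L\eta_\varepsilon=S(d\eta_\varepsilon)\leq(1+\varepsilon)\,\mathbf M(S).
$$
The left side is the area of the part of $\mathcal{C}(\Sigma)$ in the unit ball. Letting $\varepsilon\to0$ completes the proof. $\Box$

\section{Comments on lower dimensions}

Question 3 of \cite{C25} asks about the cones with $n+1<12$. The method above settles two of these cases.

\medskip\noindent
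\textbf{Proposition 4.1.} \textit{The cone $\mathcal{C}(\Sigma)$ is also area-minimizing for $(n,m)=(7,4)$ and for $(n,m)=(9,2)$.}

\medskip\noindent
\textbf{Proof:} If $(n,m)=(7,4)$, then $p=q=3$ and $a+b\leq2$. With $t=ab\leq1$ we have $g^2=t^3$ and
$$
g^2Q=3t^2(a+b)-6t^3\leq6t^2(1-t)\leq2(1-t^3).
$$
By \eqref{Q}, $r^2|Dg|^2\leq48(1-g^2)$. This is \eqref{key}, so Steps 1 and 2 apply.

If $(n,m)=(9,2)$, we replace $\Xi$ by $g\,\Xi$. By \eqref{rules}, this replaces the coefficients $g$ and $h$ in \eqref{div} by $\tilde g=g^2$ and $\tilde h=\frac32gh$. For $t\geq-1$, the Taylor polynomial of degree five gives
$$
e^{2t}-(1+t)^2-\tfrac9{10}t^2(1+t)\geq\tfrac1{30}t^2\,(3+13t+20t^2+8t^3)\geq0 .
$$
The last inequality is clear for $t\geq0$, and for $-1\leq t\leq0$ it holds because the cubic equals $(2t+1)^2(2t+3)-t$. Thus $(e^{s-1}/s)^2\geq1+\frac{9(s-1)^2}{10s}$ for $s>0$. Using this in place of \eqref{taylor}, the proof of Lemma 3.2 gives $g^{-4}\geq1+\frac9{10}Q$. Hence, by \eqref{Q},
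$$
\tilde h^2=\tfrac{72}{81}\,g^4Q\leq\tfrac{80}{81}\,(1-\tilde g^2),
$$
which is \eqref{key} for $\tilde g$ and $\tilde h$. So Step 1 applies. In Step 2 we take $f=r\tilde g$. Then $|Df|\leq2n$, which only changes $1+\varepsilon$ to $1+2\varepsilon$. $\Box$

\medskip
We do not treat the other cases with $2\leq m\leq n-1$. They are $(n,m)=(3,2)$, $(5,2)$, and $n=7$ with $m=2,3,5,6$.

\begin{thebibliography}{BDGG69}

\bibitem[BDGG69]{BDGG69} E. Bombieri, E. De Giorgi and E. Giusti, \textit{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem[Ch88]{Ch88} B. N. Cheng, \textit{Area-minimizing cone-type surfaces and coflat calibrations}, Indiana Univ. Math. J. 37 (1988), 505--535.

\bibitem[C25]{C25} H. Cui, \textit{On FKM isoparametric hypersurfaces in $\mathbb{S}^n\times\mathbb{S}^n$ and new area-minimizing cones}, arXiv:2510.14650.

\bibitem[C26]{C26} H. Cui, \textit{Laplacian algebras and subcalibrations for minimal hypercones}, arXiv:2609.17217.

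\bibitem[Fe69]{Fe69} H. Federer, \textit{Geometric Measure Theory}, Springer, 1969.

\bibitem[FKM81]{FKM81} D. Ferus, H. Karcher and H. F. M\"unzner, \textit{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981), 479--502.

\bibitem[La91]{La91} G. R. Lawlor, \textit{A sufficient criterion for a cone to be area-minimizing}, Mem. Amer. Math. Soc. 91 (1991), no. 446.

\bibitem[La72]{La72} H. B. Lawson, Jr., \textit{The equivariant Plateau problem and interior regularity}, Trans. Amer. Math. Soc. 173 (1972), 231--249.

\bibitem[Ru79]{Ru79} H. Rummler, \textit{Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts}, Comment. Math. Helv. 54 (1979), 224--239.

\bibitem[Ur19]{Ur19} F. Urbano, \textit{On hypersurfaces of $\mathbb{S}^2\times\mathbb{S}^2$}, Comm. Anal. Geom. 27 (2019), 1381--1416.

\bibitem[W94]{W94} Q.-M. Wang, \textit{On a class of minimal hypersurfaces in $\mathbb{R}^n$}, Math. Ann. 298 (1994), 207--251.

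\bibitem[Z16]{Z16} Y. Zhang, \textit{On Lawson's area-minimizing hypercones}, Acta Math. Sin. (Engl. Ser.) 32 (2016), 1465--1476.

\end{thebibliography}
\end{document}
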